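\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UI}{\mathrm{UI}}
\newcommand{\FUI}{\mathrm{FUI}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{A localization theorem for correlation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a localization theorem for product measures on a hypercube which respects monotonicity. It shows that the joint law of a fixed number of increasing events, in any dimension, is reproduced up to an error $\varepsilon$ by $\mathrm{poly}(1/\varepsilon)$ independent coins. We deduce that Kahn's set of UI measures is computable, that almost every UI measure is FUI, and that every strict polynomial inequality for increasing events can be proved by a finite computation.
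\end{abstract}

\section{Introduction}

The \textit{Harris--Kleitman inequality} \cite{H,Kl}, the \textit{FKG inequality} \cite{FKG} and their descendants concern a fixed number of increasing events in a space of arbitrarily large dimension. The unbounded dimension makes new inequalities of this kind hard to prove, and even hard to test. We show that, up to an explicit error, the dimension can be bounded in advance.

Let $H_n=\{0,1\}^n$, ordered coordinatewise. A probability measure on $H_n$ has \textit{positive associations} (PA) if any two closed-upwards sets are nonnegatively correlated. Following Kahn \cite{Ka}, call a measure \textit{FUI} if it is the law of $\varphi(Y)$, where $Y$ is a finite vector of independent Bernoulli variables and $\varphi$ is increasing. Call it \textit{UI} if it is a limit of FUI measures. All UI measures are PA. All measures with the \textit{FKG property} $\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y)$ are FUI, see \cite[Footnote~1]{Ka}. Thus a non-strict polynomial inequality for $n$ increasing events holds for all product measures, or equivalently for all FKG measures, exactly when it holds on the set of UI measures on $H_n$. To describe this set is to describe all such inequalities at once.

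Little is known about it. Answering a question of Steif, Kahn \cite{Ka} found a PA measure which is not FUI, and pointed out the lack of tools for UI measures. Gladkov \cite{G} showed that the same measure is not UI. He proved that UI measures satisfy
\begin{equation}\label{gladkov}
\mu(A)\mu(B)\ \ge\ \sum_{i<j}\mu(C_i)\mu(C_j)
\end{equation}
for every partition of $H_n$ into sets $A,C_1,\dots,C_k,B$ with all $A\cup C_i$ closed upwards; see also the draft \cite{GZ}. The inequalities conjectured by Sahi \cite{Sa}, following Richards \cite{R}, would give further constraints, but only special cases have been established, such as the two-dimensional one \cite{LiS}. All of these are necessary conditions. We know of no earlier method guaranteed to detect a measure which is not UI, and of no bound on the number of Bernoulli variables needed to approximate one which is.

We prove that, for any $d$ functions, a product measure is a mixture of measures driven by only $m$ coins, under which the expectations of these functions are nearly unchanged (Theorem~\ref{main}). The error is a negative power of $m$, with a nearly optimal exponent (Proposition~\ref{lower}). This gives a characterization of UI measures (Theorem~\ref{approx}), an exact representation for almost all of them (Theorem~\ref{exact}), and an algorithm which recognizes every measure that is not UI (Theorem~\ref{algorithm}). It also reduces every polynomial correlation inequality, up to any prescribed error, to a finite computation (Corollary~\ref{poly}). We do not prove Sahi's conjecture, for which we only obtain such a reduction, and we do not decide whether \textit{every} UI measure is FUI.

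The terminology comes from the localization lemma of Lov\'asz and Simonovits \cite{LoS}, and decomposing a measure along a martingale is the idea of Eldan's stochastic localization \cite{E}. Treating two coordinates at a time while keeping a linear form fixed is familiar from pivotal sampling and dependent rounding \cite{DT,Sr}. Those schemes create negative dependence, while ours glues coordinates together. Dimension reduction was used to prove decidability of non-interactive simulation in \cite{GKS,DMN}, where noise between the parties suppresses the high Fourier levels. Our events are evaluated at the same point and may be noise sensitive \cite{BKS}, so neither those arguments nor Friedgut's junta theorem \cite{F} apply.

\section{Localization on the hypercube}

We call a measure on $H_N$ an \textit{$m$-needle} if it is the law of a vector in which every coordinate is either a constant or one of $m$ independent Bernoulli variables $Y_1,\dots,Y_m$. The parameters of these variables are arbitrary, and each variable may be used any number of times, including zero. In other words, an $m$-needle is the image of a product measure under an increasing map $\iota:H_m\to H_N$ which only copies coordinates and inserts constants.

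For $F:H_N\to\R^d$, write $\mu(F)$ for its expectation and $\Var_\mu(F)=\mu(|F-\mu(F)|^2)$, where $|\cdot|$ is the Euclidean norm. All random measures below take finitely many values. If $\nu$ is a random measure with $\E\nu=\mu$, then
\begin{equation}\label{total}
\Var_\mu(F)=\E\Var_\nu(F)+\E|\nu(F)-\mu(F)|^2 .
\end{equation}

\begin{theorem}\label{main}
Let $\mu$ be a product measure on $H_N$, let $F:H_N\to\R^d$, and let $m\ge1$. Then there is a random $m$-needle $\nu$ such that $\E\nu=\mu$ and
\begin{equation}\label{bound}
\E|\nu(F)-\mu(F)|^2\ \le\ 14(d+2)\,m^{-2/(d+2)}\,\Var_\mu(F).
\end{equation}
\end{theorem}

\begin{remark}
The bound depends neither on $N$ nor on the parameters of $\mu$, and $F$ is arbitrary. It is essential that a needle may glue coordinates. For example, let $\mu$ be uniform, and consider the events $\sum x_i\ge N/2$ and $\sum x_i\ge N/2+\sqrt N$. Their probabilities stay away from $0$ and $1$, but fixing all but $m\le\sqrt N$ coordinates determines one of them.
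\end{remark}

We remove one coin at a time. For a Bernoulli coordinate $x_i$ with parameter $p_i\in(0,1)$, put $\chi_i=(x_i-p_i)/\sqrt{p_i(1-p_i)}$. The first lemma replaces two coins by one.

\begin{lemma}\label{two}
Let $\pi$ be a product measure on $H_2$ with parameters in $(0,1)$, and let $\ell=\alpha\chi_1+\beta\chi_2$ with $\alpha,\beta\ge0$. Then $\pi$ is a mixture of $1$-needles, under each of which $\ell$ has mean zero.
\end{lemma}

\begin{proof}
Put $\sigma(x)=\ell(x)\pi(x)$, so that $\sum_x\sigma(x)=0$. Call $x$ positive or negative according to the sign of $\ell(x)$. We claim that there are numbers $t_{x,y}\ge0$, indexed by pairs $x<y$ with $x$ negative and $y$ positive, such that
$$\sum_y t_{x,y}=-\sigma(x)\quad\text{and}\quad\sum_x t_{x,y}=\sigma(y)$$
for all negative $x$ and positive $y$. This is clear if every negative point is below every positive point. Otherwise, since $\ell$ is increasing, we may assume by symmetry that $00$ and $01$ are negative, while $10$ and $11$ are positive. Note that
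$$\sigma(01)+\sigma(11)=\pi(\ell\,x_2)=\beta\sqrt{p_2(1-p_2)}\ \ge\ 0.$$
So we can take $t_{01,11}=-\sigma(01)$, \ $t_{00,11}=\sigma(01)+\sigma(11)$ and $t_{00,10}=\sigma(10)$. This proves the claim, which gives
$$\pi=\sum_{x<y}t_{x,y}\left(\frac{\delta_x}{-\ell(x)}+\frac{\delta_y}{\ell(y)}\right)+\sum_{\ell(x)=0}\pi(x)\,\delta_x .$$
Every summand integrates $\ell$ to zero and is supported on one point or on two comparable points. After normalization, such a measure is a $1$-needle.
\end{proof}

Fixing a well-chosen coin at random gives a squared error of at most $\Var_\mu(F)/N$, and these bounds are not summable in $N$. The second lemma gains a small power of $N$ by finding two coins which push $F$ in almost the same direction and barely interact.

\begin{lemma}\label{step}
Let $\mu$ be a product measure on $H_N$ with $N\ge3^{d+2}$, and let $F:H_N\to\R^d$. Then there is a random $(N-1)$-needle $\nu$ such that $\E\nu=\mu$ and
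$$\E|\nu(F)-\mu(F)|^2\ \le\ 27\,N^{-1-2/(d+2)}\,\Var_\mu(F).$$
\end{lemma}

\begin{proof}
If some parameter of $\mu$ is $0$ or $1$, take $\nu=\mu$. Otherwise define the vectors $w_i=\mu(F\chi_i)$ and $w_{ij}=\mu(F\chi_i\chi_j)$. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_i|w_i|^2+\sum_{i<j}|w_{ij}|^2\ \le\ \Var_\mu(F).
\end{equation}
Let
$$\theta=3N^{-1/(d+2)}\le1\quad\text{and}\quad s=\lceil\theta^{-2}\rceil+1\le3\theta^{-2}.$$
By the usual volume argument, the unit sphere of $\R^d$ has a $\theta$-net with at most $(3/\theta)^d$ points. Assign to every index $i$ a point $e$ of the net such that
\begin{equation}\label{net}
\big|\,w_i-|w_i|\,e\,\big|\ \le\ \theta|w_i|.
\end{equation}
Split the indices assigned to each point into groups of size exactly $s$, leaving fewer than $s$ of them over. In total, at most $(3/\theta)^d\cdot3\theta^{-2}=N/3$ indices are left over. Hence there are at least $N(s-1)/3$ pairs $i<j$ lying in a common group. Give such a pair the cost
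$$c_{ij}=\theta^2\big(|w_i|^2+|w_j|^2\big)+|w_{ij}|^2 .$$
Every index belongs to at most $s-1$ of these pairs, and $\theta^2(s-1)\ge1$. By \eqref{bessel}, the costs add up to at most $\theta^2(s-1)\Var_\mu(F)$. So we can fix a pair $i<j$, with a common net point $e$, for which
$$c_{ij}\ \le\ \frac{3\theta^2}{N}\Var_\mu(F)\ =\ 27\,N^{-1-2/(d+2)}\,\Var_\mu(F).$$

Write $\mu=\pi\times\mu'$, where $\pi$ is the law of $(x_i,x_j)$. Apply Lemma~\ref{two} with $\ell=|w_i|\chi_i+|w_j|\chi_j$. We get a random $1$-needle $\tau$ with $\E\tau=\pi$ and $\tau(\ell)=0$. Then $\nu=\tau\times\mu'$ is a random $(N-1)$-needle with mean $\mu$. The conditional expectation of $F$ given $(x_i,x_j)$ equals
$$\mu(F)+w_i\chi_i+w_j\chi_j+w_{ij}\chi_i\chi_j\ =\ \mu(F)+\ell\,e+R,$$
where
$$R=\big(w_i-|w_i|e\big)\chi_i+\big(w_j-|w_j|e\big)\chi_j+w_{ij}\chi_i\chi_j .$$
Since $\tau(\ell)=0$, we have $\nu(F)-\mu(F)=\tau(R)$. Jensen's inequality, orthonormality under $\pi$, and \eqref{net} now give
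$$\E|\tau(R)|^2\ \le\ \E\,\tau(|R|^2)\ =\ \pi(|R|^2)\ \le\ c_{ij}.$$
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $m<3^{d+2}$, the factor in front of $\Var_\mu(F)$ in \eqref{bound} exceeds $1$, and we can take $\nu=\delta_X$ with $X$ sampled from $\mu$. So fix $m\ge3^{d+2}$. We show by induction on $N$ that \eqref{bound} holds with the factor
$$\kappa_N=27\sum_{j=m+1}^{N}j^{-1-2/(d+2)}\ \le\ \frac{27(d+2)}{2}\,m^{-2/(d+2)}.$$
For $N\le m$ take $\nu=\mu$. For $N>m$, let $\nu'$ be the random $(N-1)$-needle from Lemma~\ref{step}. Each of its values is the image of a product measure $\rho$ on $H_{N-1}$ under a map $\iota$ which copies coordinates and inserts constants. Apply the induction hypothesis to $\rho$ and $F\circ\iota$, and push the result forward by $\iota$. Such maps are closed under composition, so we obtain a random $m$-needle $\nu$ on $H_N$ with
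$$\E[\nu\mid\nu']=\nu'\quad\text{and}\quad\E\big[\,|\nu(F)-\nu'(F)|^2\ \big|\ \nu'\big]\ \le\ \kappa_{N-1}\Var_{\nu'}(F).$$
The two increments are orthogonal, and $\E\Var_{\nu'}(F)\le\Var_\mu(F)$ by \eqref{total}. Therefore
$$\E|\nu(F)-\mu(F)|^2=\E|\nu'(F)-\mu(F)|^2+\E|\nu(F)-\nu'(F)|^2\ \le\ \kappa_N\Var_\mu(F),$$
as claimed.
\end{proof}

The error term cannot be removed, and its exponent has the right order in $d$.

\begin{proposition}\label{lower}
For $d\ge2$ there is $c_d>0$ with the following property. For every $m$ there is an increasing $F:H_{4m}\to\R^d$ with $\Var_\mu(F)=m$, where $\mu$ is uniform, such that every random $m$-needle $\nu$ with mean $\mu$ satisfies
$$\E|\nu(F)-\mu(F)|^2\ \ge\ c_d\,m^{-2/(d-1)}\,\Var_\mu(F).$$
\end{proposition}

\begin{proof}
Choose unit vectors $u_1,\dots,u_{4m}$ with nonnegative coordinates and pairwise distances at least $\theta$, where $\theta\le1$ is a constant multiple of $m^{-1/(d-1)}$. Let $F(x)=\sum x_iu_i$. Suppose that in the needle $\nu$ the variable $Y_r$ has variance $v_r\le1/4$ and occupies $n_r$ coordinates. Since $\langle u_i,u_j\rangle\le1-\theta^2/2$ for $i\ne j$, we have
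$$\Var_\nu(F)\ \le\ \Big(1-\frac{\theta^2}{2}\Big)\sum_rv_rn_r^2+\frac{\theta^2}{2}\sum_rv_rn_r .$$
The first sum is $S=\Var_\nu(\sum x_i)$, so $\E S\le m$ by \eqref{total}. By Cauchy--Schwarz, the second sum is at most $\sqrt{mS/4}$, so its expectation is at most $m/2$. Thus $\E\Var_\nu(F)\le(1-\theta^2/4)m$, and the result follows from \eqref{total}.
\end{proof}

\section{UI and FUI measures}

Fix $n\ge1$. Let $\mathcal A$ be the affine space of signed measures of total mass $1$ on $H_n$. It has dimension $2^n-1$, and we give it the Euclidean distance of $\R^{H_n}$. Let $\FUI_m\subset\mathcal A$ be the set of laws of $\varphi(Y_1,\dots,Y_m)$, where the $Y_i$ are independent Bernoulli variables and $\varphi:H_m\to H_n$ is increasing. This set is a finite union of polynomial images of $[0,1]^m$, so it is compact and semialgebraic. By definition, $\FUI=\bigcup_m\FUI_m$, and $\UI$ is its closure. Put
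$$\eta_m=\sqrt{14(2^n+1)}\;m^{-1/(2^n+1)}.$$

\begin{theorem}\label{approx}
A probability measure $\mu$ on $H_n$ is UI if and only if
$$\dist(\mu,\FUI_m)\le\eta_m\quad\text{for all }m\ge1.$$
Moreover, for every $m$, every FUI measure $\mu$ is the mean of a random $\nu\in\FUI_m$ with $\E|\nu-\mu|^2\le\eta_m^2$.
\end{theorem}

\begin{proof}
Let $\mu$ be the image of a product measure $\rho$ on $H_N$ under an increasing map $\varphi$. Define $F:H_N\to\mathcal A$ by $F(y)=\delta_{\varphi(y)}$. Then $\rho(F)=\mu$ and $\Var_\rho(F)=1-|\mu|^2\le1$. If $\tau$ is an $m$-needle on $H_N$ given by a map $\iota$, then $\tau(F)$ is the image of a product measure on $H_m$ under the increasing map $\varphi\circ\iota$. So $\tau(F)\in\FUI_m$, and the second statement is Theorem~\ref{main} with $d=2^n-1$.

In particular, $\dist(\mu,\FUI_m)\le\eta_m$ on $\FUI$, and by continuity on $\UI$. The converse holds since $\eta_m\to0$.
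\end{proof}

Away from the boundary of $\UI$, the approximation can be corrected to an exact representation. So the notions in the questions of Steif and Kahn agree almost everywhere.

\begin{theorem}\label{exact}
If the ball of radius $\varepsilon>0$ around $\mu$ in $\mathcal A$ lies in $\UI$, then $\mu\in\FUI_m$ for some
$$m\ \le\ C_n\,\varepsilon^{-2(2^n+1)},$$
where $C_n$ depends only on $n$. The boundary of $\UI$ in $\mathcal A$ has Lebesgue measure zero. Consequently, so does $\UI\setminus\FUI$.
\end{theorem}

\begin{proof}
Write $\mu[x]=\mu(\{y:y\le x\})$, and let $\mathcal A^+\subset\mathcal A$ be the open set where all $\mu[x]$ are positive. For $\mu\in\mathcal A^+$, M\"obius inversion gives unique numbers $\lambda_z(\mu)$ such that $\log\mu[x]=\sum_{z\le x}\lambda_z(\mu)$ for all $x$. Taking the top element as $x$ shows that they add up to zero, so
\begin{equation}\label{log}
\log\mu[x]=-\sum_{z\not\le x}\lambda_z(\mu).
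\end{equation}
Thus $\lambda=(\lambda_z)_{z\ne0}$ is a diffeomorphism from $\mathcal A^+$ onto $\R^{2^n-1}$. We claim that for $\nu,\mu\in\mathcal A^+$,
\begin{equation}\label{up}
\nu\in\FUI_m\ \text{ and }\ \lambda(\nu)\le\lambda(\mu)\quad\Longrightarrow\quad\mu\in\FUI_{m+2^n-1}.
\end{equation}
Indeed, let $X$ have law $\nu$, and put $t_z=\lambda_z(\mu)-\lambda_z(\nu)\ge0$ for $z\ne0$. Take new independent Bernoulli variables $Z_z$ with $\mathbf P(Z_z=0)=e^{-t_z}$. The vector $X'=X\vee\bigvee_{Z_z=1}z$ is increasing in $X$ and in all $Z_z$, and by \eqref{log},
$$\mathbf P(X'\le x)=\nu[x]\exp\Big(-\sum_{z\not\le x}t_z\Big)=\mu[x].$$
This proves \eqref{up}.

Suppose that the ball of radius $\varepsilon$ around $\mu$ lies in $\UI$. It consists of probability measures, so $\varepsilon\le1$ and $\mu(0)\ge\varepsilon/2$. Below, $c$ and $c'$ are small positive constants depending only on $n$. Define $\mu'$ by $\lambda_z(\mu')=\lambda_z(\mu)-c\varepsilon$ for all $z\ne0$. By \eqref{log},
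$$\varepsilon/2\ \le\ \mu[x]\ \le\ \mu'[x]\ \le\ e^{2^nc\varepsilon}\mu[x].$$
For small $c$ this gives $|\mu'-\mu|<\varepsilon$, so $\mu'$ is UI. By Theorem~\ref{approx}, there is $\nu\in\FUI_m$ with $|\nu-\mu'|\le c'\varepsilon^2$ and $m=O(\varepsilon^{-2(2^n+1)})$. Since $\mu'[x]\ge\varepsilon/2$, we have $|\log\nu[x]-\log\mu'[x]|=O(c'\varepsilon)$ for all $x$. For small $c'$ it follows that $|\lambda_z(\nu)-\lambda_z(\mu')|\le c\varepsilon$ for all $z$. Hence $\lambda(\nu)\le\lambda(\mu)$, and \eqref{up} proves the first statement.

Now let $\mu\in\UI\cap\mathcal A^+$. Approximating $\mu$ by FUI measures and using \eqref{up}, we see that the open orthant strictly above $\lambda(\mu)$ consists of images of FUI measures. So every line parallel to $(1,\dots,1)$ meets the image of $\partial\,\UI\cap\mathcal A^+$ in at most one point. By Fubini's theorem this image is null, and then so is $\partial\,\UI\cap\mathcal A^+$. The rest of the boundary lies in the hyperplane $\mu(0)=0$.
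\end{proof}

We use Tarski's theorem \cite{T}: the truth of a first-order sentence over the ordered field of real numbers is decidable.

\begin{theorem}\label{algorithm}
Let $\mu$ be a probability measure on $H_n$ with rational weights.
\begin{enumerate}
\item[(a)] There is an algorithm which, given $n$, $\mu$ and a rational $\varepsilon>0$, computes $\dist(\mu,\UI)$ to within $\varepsilon$.
\item[(b)] There is an algorithm which, given $n$ and $\mu$, outputs a representation of $\mu$ if $\mu$ is FUI, and a proof that $\mu$ is not UI if that is the case. It halts for all $\mu$ outside the null set $\UI\setminus\FUI$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{approx},
\begin{equation}\label{sandwich}
\dist(\mu,\FUI_m)-\eta_m\ \le\ \dist(\mu,\UI)\ \le\ \dist(\mu,\FUI_m).
\end{equation}
For (a), choose $m$ with $\eta_m\le\varepsilon/2$. Then approximate $\dist(\mu,\FUI_m)$ by running through all increasing maps $H_m\to H_n$ and all parameters from a grid of mesh at most $\varepsilon/(8m)$. Rounding the parameters to this grid changes the law by at most $\varepsilon/4$.

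For (b), take $m=1,2,\dots$ and use Tarski's theorem to test whether $\mu\in\FUI_m$, and whether $\dist(\mu,\FUI_m)>\eta_m$. If the first test succeeds, there is a representation with algebraic parameters, which can be found by search. If the second test succeeds, then $\mu$ is not UI by \eqref{sandwich}. The first test eventually succeeds when $\mu\in\FUI$. The second eventually succeeds when $\mu\notin\UI$, since $\UI$ is closed and $\eta_m\to0$.
\end{proof}

\section{Applications}

\subsection{Polynomial inequalities}

A polynomial inequality between the probabilities of Boolean combinations of $n$ increasing events can be written as $P(\mu)\ge0$, where $\mu$ is the joint law of their indicators.

\begin{corollary}\label{poly}
Let $P$ be a polynomial on $\mathcal A$ whose Hessian has operator norm at most $L$ at every probability measure. Then for every $m$,
\begin{equation}\label{minP}
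\min_{\FUI_m}P-\frac L2\,\eta_m^2\ \le\ \min_{\UI}P\ \le\ \min_{\FUI_m}P .
\end{equation}
If $P$ has rational coefficients, then $\min_{\UI}P$ can be computed to any given accuracy. If in addition $P>0$ on $\UI$, this can be proved by a finite computation.
\end{corollary}

\begin{proof}
Let $\mu\in\FUI$, and let $\nu$ be the random measure from Theorem~\ref{approx}. Expand $P$ around $\mu$. The linear term has mean zero, so
$$\min_{\FUI_m}P\ \le\ \E P(\nu)\ \le\ P(\mu)+\frac L2\,\E|\nu-\mu|^2\ \le\ P(\mu)+\frac L2\,\eta_m^2 .$$
This extends to $\UI$ by continuity and gives \eqref{minP}. A valid $L$ can be read off the coefficients, and $\min_{\FUI_m}P$ is computable by Tarski's theorem. If $P>0$ on the compact set $\UI$, then the left side of \eqref{minP} is positive for large $m$.
\end{proof}

\begin{remark}
Taking $P(\mu)=|\mu-\sigma|^2$, we see that all UI measures satisfy
$$|\mu-\sigma|^2\ \ge\ \dist(\sigma,\FUI_m)^2-\eta_m^2$$
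for every $m$ and every $\sigma\in\mathcal A$. These inequalities are quadratic in $\mu$, like \eqref{gladkov}. Those with rational $\sigma$ form a computable list, and every measure which is not UI violates one of them.
\end{remark}

Sahi's conjecture for three closed-upwards events says that for FKG measures
$$E_3=2\mu(ABC)-\mu(A)\mu(BC)-\mu(B)\mu(AC)-\mu(C)\mu(AB)+\mu(A)\mu(B)\mu(C)$$
is nonnegative, where juxtaposition denotes intersection. Corollary~\ref{poly} applies to the conjecture for any number of events. For three events we record explicit constants. Let $s_m$ be the minimum of $E_3$ over all product measures and closed-upwards triples in $H_m$.

\begin{corollary}
For every UI measure on any hypercube, all closed-upwards sets $A,B,C$, and every $m\ge1$, we have
$$E_3\ \ge\ s_m-252\,m^{-1/4}.$$
In particular, if $E_3\le-\varepsilon<0$ in some dimension, then the conjecture already fails for a product measure in dimension $\lceil(253/\varepsilon)^4\rceil$.
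\end{corollary}

\begin{proof}
By taking preimages and limits, we may assume that $\mu$ is a product measure. Let $F$ consist of the indicators of $A,B,C,BC,AC,AB$. Then $d=6$ and $\Var_\mu(F)\le3/2$, so the needle from Theorem~\ref{main} satisfies $\E|\nu(F)-\mu(F)|^2\le168\,m^{-1/4}$. We have
$$E_3=2\mu(ABC)+Q(\mu(F)),\quad\text{where }Q(t)=t_1t_2t_3-t_1t_4-t_2t_5-t_3t_6 .$$
The first term is linear in $\mu$. On $[0,1]^6$ the absolute row sums of the Hessian of $Q$ are at most $3$, and hence so is its norm. Thus the mean of $E_3$ under $\nu$ exceeds its value under $\mu$ by at most $\frac32\cdot168\,m^{-1/4}$. Finally, $E_3\ge s_m$ under every $m$-needle, since the preimages of $A,B,C$ in $H_m$ are closed upwards.
\end{proof}

\subsection{Counting set families}

For the uniform measure, Theorem~\ref{approx} becomes a statement about Venn diagrams. The \textit{density} of a subset of $H_N$ is its size divided by $2^N$.

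\begin{corollary}\label{venn}
Let $A_1,\dots,A_n\subseteq H_N$ be closed upwards, and let $M\ge2$. Then there are closed-upwards sets $A_1',\dots,A_n'\subseteq H_M$ such that the densities of corresponding cells in the two Venn diagrams differ by at most
$$C_n'\left(\frac{\log M}{M}\right)^{1/(2^n+1)},$$
where $C_n'$ is an effective constant depending only on $n$.
\end{corollary}

\begin{proof}
Put $b=2\lceil\log_2M\rceil$ and $m=\lfloor M/b\rfloor$. We may assume that $M$ is large enough for $m\ge1$. By Theorem~\ref{approx}, the vector of cell densities is within $\eta_m$ of the law of some increasing $\varphi(Y_1,\dots,Y_m)$. Give each $Y_r$ its own block of $b$ uniform bits, and replace $Y_r$ by the indicator that the integer with these binary digits is at least a suitable threshold. This indicator is increasing, and its parameter can be chosen within $2^{-b}$ of that of $Y_r$. The probability of each cell then changes by at most $m2^{-b}\le1/M$.
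\end{proof}

For example, let $\beta_M$ be the largest density of the points lying in exactly one of three closed-upwards subsets of $H_M$ of equal size, and let $\beta=\sup_M\beta_M$. Kahn asked whether $\beta\le4/9$, and Williams \cite{W} showed that $0.447<\beta\le9-6\sqrt2$. After applying Corollary~\ref{venn}, we can restore equal sizes by enlarging the smaller sets, adding one maximal point of the complement at a time. This gives $\beta-\beta_M=O\big((\log M/M)^{1/9}\big)$ with an effective constant, so $\beta$ is a computable number.

\begin{thebibliography}{DMN}

\bibitem[BKS]{BKS} I.~Benjamini, G.~Kalai and O.~Schramm, Noise sensitivity of Boolean functions and applications to percolation, \textit{Publ. Math. IH\'ES} \textbf{90} (1999).

\bibitem[DMN]{DMN} A.~De, E.~Mossel and J.~Neeman, Non interactive simulation of correlated distributions is decidable, \textit{Proc. SODA} (2018).

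\bibitem[DT]{DT} J.-C.~Deville and Y.~Till\'e, Unequal probability sampling without replacement through a splitting method, \textit{Biometrika} \textbf{85} (1998).

\bibitem[E]{E} R.~Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \textit{Geom. Funct. Anal.} \textbf{23} (2013).

\bibitem[FKG]{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, Correlation inequalities on some partially ordered sets, \textit{Comm. Math. Phys.} \textbf{22} (1971).

\bibitem[F]{F} E.~Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \textit{Combinatorica} \textbf{18} (1998).

\bibitem[GKS]{GKS} B.~Ghazi, P.~Kamath and M.~Sudan, Decidability of non-interactive simulation of joint distributions, \textit{Proc. FOCS} (2016).

\bibitem[G]{G} N.~Gladkov, A strong FKG inequality for multiple events, \textit{Bull. Lond. Math. Soc.} (2024); arXiv:2305.02653.

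\bibitem[GZ]{GZ} N.~Gladkov and A.~Zimin, On Harris--Kleitman type inequalities, draft (2024).

\bibitem[H]{H} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, \textit{Proc. Cambridge Philos. Soc.} \textbf{56} (1960).

\bibitem[Ka]{Ka} J.~Kahn, A note on positive association, arXiv:2210.08653.

\bibitem[Kl]{Kl} D.~J.~Kleitman, Families of non-disjoint subsets, \textit{J. Combin. Theory} \textbf{1} (1966).

\bibitem[LiS]{LiS} E.~H.~Lieb and S.~Sahi, On the extension of the FKG inequality to $n$ functions, \textit{J. Math. Phys.} \textbf{63} (2022); arXiv:2107.09838.

\bibitem[LoS]{LoS} L.~Lov\'asz and M.~Simonovits, Random walks in a convex body and an improved volume algorithm, \textit{Random Structures Algorithms} \textbf{4} (1993).

\bibitem[R]{R} D.~St.~P.~Richards, Algebraic methods toward higher-order probability inequalities,~II, \textit{Ann. Probab.} \textbf{32} (2004).

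\bibitem[Sa]{Sa} S.~Sahi, Higher correlation inequalities, \textit{Combinatorica} \textbf{28} (2008).

\bibitem[Sr]{Sr} A.~Srinivasan, Distributions on level-sets with applications to approximation algorithms, \textit{Proc. FOCS} (2001).

\bibitem[T]{T} A.~Tarski, \textit{A Decision Method for Elementary Algebra and Geometry}, University of California Press, 1951.

\bibitem[W]{W} K.~K.~Williams, A correlation inequality on three functions, arXiv:2502.14857.

\end{thebibliography}

\end{document}
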